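\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\O{\mathcal O}
\def\cA{\mathcal A}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cT{\mathcal T}
\def\cZ{\mathcal Z}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\si{{\sigma}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\RE}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Norm inflation for KP up to scaling]{Norm inflation and loss of
regularity for KP up to the scaling threshold}
\author{Claude}
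\date{Autonomous unpublished manuscript}

\begin{abstract}
For KP-I and KP-II on the plane, we establish norm inflation with
infinite loss of regularity in $H^{s_1,s_2}$, $s_1,s_2\le0$, as soon as
$s_1+2s_2<-1/2$. This is the threshold predicted by scaling. It is
optimal for KP-II, and it improves the condition $s_1+2s_2<-1$ due to
Carles. We reach the same threshold for KP-I on the torus. When the
solution is measured in the same space as the data, we treat both
equations in both geometries, and also cover every $s_2<0$, including
subcritical indices. On the plane, the proof consists in showing that
concentrated data, whose amplitude is tuned logarithmically, tend to
zero while generating a parabolic soliton of arbitrary size.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting}

This paper concerns real-valued solutions of the Kadomtsev-Petviashvili
(KP) equation
\begin{equation}\label{eq:kp}
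 \d_tv+v\d_xv+\d_x^3v+\lambda\d_x^{-1}\d_y^2v=0,\quad v_{\mid t=0}=v_0,
\end{equation}
on $M^2$, where $M=\R$ or $M=\T=\R/2\pi\Z$. It is called KP-I if
$\lambda=-1$, and KP-II if $\lambda=+1$; see \cite{KleinSaut} for
background. Periodic data are always assumed to have zero mean in $x$.
We use the norms
\[
 \|f\|_{H^{s_1,s_2}}=\|\langle D_x\rangle^{s_1}
 \langle D_y\rangle^{s_2}f\|_{L^2}.
\]
The scaling $\Lambda^2v(\Lambda^3t,\Lambda x,\Lambda^2y)$ singles out the
critical line $s_1+2s_2=-1/2$.

KP-II is globally well-posed in $L^2(M^2)$, by the work of Bourgain
\cite{Bourgain}. On $\R^2$, it is locally well-posed in $H^{s_1,s_2}$ for
$s_1>-1/2$, $s_2\ge0$ (Hadac \cite{Hadac}), and in $H^{-1/2,0}$ (Hadac,
Herr and Koch \cite{HHK}). On $\T^2$, it is locally well-posed in
$H^{s,0}$ for $s>-1/90$ (Herr, Schippa and Tzvetkov \cite{HST}). KP-I is
globally well-posed in the energy space on $\R^2$ \cite{IKT}, and for
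more regular data on $\T^2$ \cite{Colliander,IK}. Its flow map on $\R^2$
is not $C^2$ in any $H^{s_1,s_2}$ \cite{MST}, and not uniformly
continuous in the energy space \cite{KochTzvetkov}.
\smallbreak

Carles \cite{Carles} has proved norm inflation with arbitrary loss of
regularity for KdV in $H^s$, $s<-1$, and for \eqref{eq:kp} in
$H^{s_1,s_2}(M^2)$ when $s_1,s_2\le0$ and
\begin{equation}\label{eq:carles}
 s_1+2s_2<-1.
\end{equation}
The range for KdV is optimal, by \cite{KillipVisan}. For KP, two
questions are raised in \cite{Carles}. The first is the gap between
\eqref{eq:carles} and the critical line. The second is the absence of a
counterpart of Molinet's theorems \cite{Molinet11,Molinet12}, by which
the KdV flow is discontinuous from $H^s$, $s<-1$, to distributions. We
settle both on $\R^2$. Radu \cite{Radu} has since constructed non-unique
singular weak solutions of KP in negative order spaces. That phenomenon
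is of a different nature, since it also takes place in spaces where
KP-II is well-posed. Here we only consider smooth data.

\subsection{Main results}

For $t>0$, we write $\ell=(12t)^{1/3}$ throughout. For $\beta>0$, set
\begin{equation}\label{eq:Ubeta}
 \tau_\beta(t,z)=1+\frac\beta\ell\int_{z/\ell}^\infty\Ai(r)^2dr,\qquad
 U_\beta=2\d_z^2\log\tau_\beta,
\end{equation}
where $\Ai$ is the Airy function. The function $U_\beta$ is the soliton
of the cylindrical KdV equation found by Calogero and Degasperis
\cite{CD}; see \cite{JT} for solutions of this type to KP.

\begin{theorem}[Infinite loss of regularity on $\R^2$]\label{theo:plane}
Let $M=\R$, $\lambda=\pm1$, and let $s_1,s_2\le0$ satisfy
\[
 s_1+2s_2<-\tfrac12 .
\]
\begin{itemize}
\item Given $K>0$ and $0<\delta<1$, one can find
$v_0\in C_0^\infty(\R^2)$ with $\|v_0\|_{H^{s_1,s_2}}<\delta$, whose
solution is smooth on $[0,1/\delta]$ and satisfies
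\[
 \|v(t)\|_{H^{-K,-K}}>\frac1\delta,\quad\forall t\in[\delta,1/\delta].
\]
\item Given $v_*\in H^{s_1,s_2}(\R^2)$, there are times $t_n\to0^+$ and
solutions $v_n$, with data in $C_0^\infty(\R^2)$, such that
$v_n(0)\to v_*$ in $H^{s_1,s_2}$ and
\[
 \|v_n(t_n)\|_{H^{\si_1,\si_2}}\to\infty,\quad\forall\si_1,\si_2\in\R.
\]
\item Given $\beta>0$, there are smooth solutions $v_n$ on $[0,n]$, with
data in $C_0^\infty(\R^2)$, such that $v_n(0)\to0$ in $H^{s_1,s_2}$ and
\[
 v_n(t,x,y)\to6U_\beta\Big(t,x+\frac{\lambda y^2}{4t}\Big)
 \quad\text{locally uniformly on }(0,\infty)\times\R^2.
\]
\end{itemize}
\end{theorem}

By the last point, the flow map is discontinuous at the origin from
$H^{s_1,s_2}$ to $\mathcal D'((0,T)\times\R^2)$, for every $T>0$. For
KP-II, the theorem is false at $(s_1,s_2)=(-1/2,0)$, by \cite{HHK}.
Hence neither the constant $-1/2$ nor the strict inequality can be
improved. The proof also allows us to take the data in
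$\d_x^mC_0^\infty(\R^2)$, for any $m$.

\begin{theorem}[Infinite loss of regularity for KP-I on $\T^2$]
\label{theo:torus}
Let $M=\T$ and $\lambda=-1$. There are times $t_n\to0^+$ and solutions
$v_n$, whose data are trigonometric polynomials, such that
\[
 \|v_n(0)\|_{H^{s_1,s_2}}\to0\quad\text{for all $s_1,s_2\in\R$ with }
 s_1+2s_2<-\tfrac12,
\]
while $|\widehat{v_n}(t_n,1,0)|\to\infty$. In particular,
$\|v_n(t_n)\|_{H^{\si_1,\si_2}}\to\infty$ for all $\si_1,\si_2\in\R$.
\end{theorem}

If no loss of regularity is requested, we can include the periodic KP-II
equation, and cross the critical line. We state the result in the range
left open by \eqref{eq:carles}.

\begin{theorem}[Norm inflation in a fixed space]\label{theo:fixed}
Let $M=\R$ or $\T$, and $\lambda=\pm1$. Let $s_1,s_2\le0$ with
$s_1+2s_2\ge-1$, and assume that
\begin{equation}\label{eq:range}
 s_2<0\quad\text{or}\quad s_1<-\tfrac12 .
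\end{equation}
For every $\delta>0$, there are $v_0\in C_0^\infty(M^2)$ and $0<t<\delta$
such that
\[
 \|v_0\|_{H^{s_1,s_2}}<\delta,\qquad\|v(t)\|_{H^{s_1,s_2}}>\frac1\delta .
\]
\end{theorem}

Together with \cite{Hadac,HHK}, Theorems~\ref{theo:plane} and
\ref{theo:fixed} decide every case for KP-II on $\R^2$ in the quadrant
$s_1,s_2\le0$: there is norm inflation if \eqref{eq:range} holds, and
local well-posedness otherwise.

\begin{remark}
For KP-II on $\T^2$ and $-1\le s_1+2s_2<-1/2$, we obtain norm inflation,
but we do not obtain a loss of regularity. Optimality is claimed only for
KP-II on $\R^2$.
\end{remark}

\subsection{Scheme of the proof}

In the weakly nonlinear analysis of \cite{Carles}, a wave train with
amplitude $a$ and frequency of order $(\eps^{-1},\eps^{-2})$ creates a
mean field of size $\eps^2a^2$. This requires $a\gtrsim1/\eps$, and leads
to \eqref{eq:carles}. We use different mechanisms.
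\smallbreak

For KP-II on $\R^2$, in the normalization \eqref{eq:u} below, we start
from a bubble
\[
 u_0^\eps(x,y)=\frac\mu{\eps^2}f\Big(\frac x\eps,\frac y{\eps^2}\Big).
\]
Its norm in $H^{s_1,s_2}$ is of order $\mu\eps^{-1/2-s_1-2s_2}$ near the
critical line. The solution depends on $u_0^\eps$ through the scattering
operator of the heat equation $\d_y\chi=\d_x^2\chi+u_0^\eps\chi$. Seen
from the scale one, this operator is close to a point interaction, of
strength $\eps e^{\mu(1+o(1))}$. Thus the size of the data is linear in
$\mu$, whereas their effect is exponential in $\mu$. A suitable choice
$\mu\sim|\log\eps|$ makes the strength equal to $\beta$. The data then
vanish in the limit, and the solution converges to the profile $U_\beta$,
carried by a parabola. For KP-I, the same limit is reached by explicit
solutions.

These arguments use determinant formulas which are not new. Gram and
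Fredholm determinant solutions of KP go back to
\cite{ZS,Nakamura,Poppe}. The representation of KP-II solutions through a
Brownian scattering operator comes from Quastel and Remenik \cite{QR},
and a representation of this kind for smooth compactly supported data was
recently obtained by Quastel and Rodriguez \cite{QRo}. We include a proof
of the version that we need. Our contribution in this part is the
singular limit, and its consequences.
\smallbreak

For KP-I on $\T^2$, we use two modes close to $(N,\sqrt3N^2)$, where the
group velocity in $x$ vanishes. This is the resonance exploited in
\cite{MST,KochTzvetkov}. The amplitude, about $\sqrt N$, is too large for
an argument based on Gr\"onwall's lemma. We observe instead that a
combination of the energy and of the transverse momentum has a
nonnegative quadratic part on the relevant sublattice of frequencies.
\smallbreak

Finally, the solutions constructed on $\R^2$ amplify every negative
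Sobolev norm in $x$ by an arbitrarily large factor. A Galilean transform
converts negative regularity in $y$ into negative regularity in $x$, and
Theorem~\ref{theo:fixed} follows by superposing many copies of one
solution. The joint use of scaling and Galilean invariance at negative
regularity is classical for Schr\"odinger equations \cite{KPV,CCT}.

\subsection{Organization of the paper}

Theorems~\ref{theo:plane}, \ref{theo:torus} and \ref{theo:fixed} are
proved in Sections~\ref{sec:plane}, \ref{sec:torus} and \ref{sec:fixed},
respectively. The material on determinants is postponed to the end:
Appendix~\ref{sec:gram} contains the algebraic computation, and
Appendix~\ref{sec:formula} the proof of the representation formula for
KP-II.

\section{KP on the plane: proof of Theorem~\ref{theo:plane}}
\label{sec:plane}

\subsection{Functional setting}

Let $D$ be either $\R^2$, or a rectangular torus with periods at least
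$1$. Let $S(t)$ be the Fourier multiplier with symbol
$e^{it(\xi^3-\lambda\eta^2/\xi)}$. We say that $v$ solves \eqref{eq:kp}
with source $e$ if
\[
 v(t)=S(t)v(0)+\int_0^tS(t-t')(e-v\d_xv)(t')\,dt'.
\]
Solutions correspond to $e=0$. Since $S(t)$ is unitary on every $H^k(D)$,
the classical energy method applies (see e.g.\ \cite{IN}). Data in
$H^\infty=\bigcap_kH^k$ generate a unique local solution, continuous with
values in $H^\infty$, which can be continued as long as its $H^3$ norm is
bounded.

\begin{lemma}\label{lem:stab}
Let $T,B>0$. There are $\kappa_0,C>0$, independent of $D$, with the
following property. Let $\tilde v\in C([0,T];H^\infty)$ solve
\eqref{eq:kp} with source $e$, with
$\|\tilde v\|_{L^\infty(0,T;H^4)}\le B$. If $v_0\in H^\infty$ and
\[
 \kappa:=\|v_0-\tilde v(0)\|_{H^3}+\|e\|_{L^1(0,T;H^3)}\le\kappa_0,
\]
then the solution with datum $v_0$ exists on $[0,T]$, and
$\|v-\tilde v\|_{L^\infty(0,T;H^3)}\le C\kappa$.
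\end{lemma}

\begin{proof}
The difference $w=v-\tilde v$ solves the linear equation with right hand
side $-(\tilde v+w)\d_xw-w\d_x\tilde v-e$. Apply derivatives of order at
most three, and integrate by parts in the term where four derivatives
fall on $w$. This gives
\[
 \frac d{dt}\|w\|_{H^3}\lesssim(B+\|w\|_{H^3})\|w\|_{H^3}+\|e\|_{H^3}.
\]
The constant comes from Sobolev embeddings, which are uniform in $D$.
Gr\"onwall's lemma and a continuity argument conclude the proof.
\end{proof}

On $\R^2$, we use two consequences of this lemma.
\begin{itemize}
\item \emph{Approximation.} A solution in $C([0,T];H^\infty)$ is a limit,
in $C([0,T];H^3)$, of solutions with data in $C_0^\infty$, or even in
$\d_x^mC_0^\infty$. Indeed, these spaces are dense in $H^3$.
\item \emph{Superposition.} Let $v^0,\dots,v^{J-1}\in C([0,T];H^\infty)$
be solutions. The function $\sum_jv^j(t,x-jL,y)$ solves \eqref{eq:kp}
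with a source which tends to zero in $C([0,T];H^3)$ as $L\to\infty$. It
therefore differs by $o(1)$, in $C([0,T];H^3)$, from the solution with
the same datum.
\end{itemize}
We denote by $\cZ$ the space of real functions on $\R^2$ whose Fourier
transform belongs to $C_0^\infty(\{\xi\ne0\})$. It is dense in every
$H^k(\R^2)$, and invariant under $S(t)$.

\subsection{The approximation}

Setting $v(t,x,y)=6u(t,x,\sqrt3y)$ turns \eqref{eq:kp} into
\begin{equation}\label{eq:u}
 \d_tu+6u\d_xu+\d_x^3u+3\lambda\d_x^{-1}\d_y^2u=0,
\end{equation}
and changes our norms into equivalent ones. The main step is the
following.

\begin{proposition}\label{prop:main}
Let $\lambda=\pm1$ and $\beta>0$. For small $\eps>0$, there are solutions
$u^\eps\in C([0,\infty);H^\infty(\R^2))$ of \eqref{eq:u} with the
following properties.

\noindent$(1)$ If $-1<s\le0$, $1<p\le2$ and $3/2+s>1/p$, then
\begin{equation}\label{eq:data}
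 \big\||D_x|^su^\eps(0)\big\|_{L^p_yL^2_x}
 \lesssim|\log\eps|^2\,\eps^{2/p-3/2-s}.
\end{equation}
If $\lambda=1$, this also holds for $(s,p)=(-1,2)$.

\noindent$(2)$ For every $0<\gamma<1$, locally uniformly in
$(t,z)\in(0,\infty)\times\R$,
\begin{equation}\label{eq:conv}
 \sup_{|y|\le\eps^{\gamma-1}}
 \Big|u^\eps\Big(t,z-\frac{\lambda y^2}{12t},y\Big)-U_\beta(t,z)\Big|\to0
 \quad\text{as }\eps\to0.
\end{equation}
\end{proposition}

For both signs, we use the function defined for $t>0$, $x\in\R$ and
$y\in\C$ by
\begin{equation}\label{eq:A}
 \cA(t,x,y)=\frac{e^{\theta(x,y)}}\ell
 \Ai\Big(\frac x\ell+\frac{y^2}{\ell^4}\Big),\qquad
 \theta(x,y)=\frac{xy}{\ell^3}+\frac{2y^3}{3\ell^6}.
\end{equation}
Completing the cube in the exponent shows that
\begin{equation}\label{eq:AFourier}
 \cA(t,x,y)=\frac1{2\pi}\int_\R e^{ikx-k^2y+4ik^3t}dk
 \quad\text{if }\RE y>0.
\end{equation}
By analyticity in $y$, we have $\d_y\cA=\d_x^2\cA$ and
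$\d_t\cA=-4\d_x^3\cA$ for all $y$. Since $\Ai$ decays faster than any
exponential at $+\infty$, uniformly in horizontal strips, we also have,
for $a,b,c$ in the unit disc of $\C$,
\begin{equation}\label{eq:pert}
 \big\|e^{a+bz}\Ai(z/\ell+c)-\Ai(z/\ell)\big\|_{H^3(z_0,\infty)}
 \lesssim|a|+|b|+|c|,
\end{equation}
locally uniformly in $\ell>0$ and $z_0\in\R$.

\subsection{Proof of Proposition~\ref{prop:main}: KP-I case}

Let $\zeta=\eps^2+iy$ and $\psi(t,x,y)=\cA(t,x,\zeta)$. By
\eqref{eq:AFourier}, $\psi$ is smooth up to $t=0$, Schwartz in $x$, and
solves $\d_y\psi=i\d_x^2\psi$. Set
\[
 \tau^\eps=1+\beta\int_x^\infty|\psi(t,r,y)|^2dr,\qquad
 u^\eps=2\d_x^2\log\tau^\eps .
\]
By Lemma~\ref{lem:gram} with $\varsigma=i$, $\phi=\beta\psi$ and
$\phi^*=\bar\psi$, the function $u^\eps$ solves the $x$-derivative of
\eqref{eq:u}, with $\lambda=-1$.

\smallbreak\noindent\emph{Regularity.} Fix $\eps$ and $T$. The formula
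for the Schr\"odinger group gives
\[
 |\psi(t,x,y)|^2=\frac1{4\pi|y|}
 \Big|\int_\R e^{-irx/(2y)}e^{ir^2/(4y)}\psi(t,r,0)\,dr\Big|^2 .
\]
Hence $\d_x\log\tau^\eps=y^{-1}G_\pm(t,1/y,x/y)$ for $\pm y\ge1$, where
$G_\pm$ is smooth on $[0,T]\times[-1,1]$ with values in the Schwartz
class. It follows that $u^\eps$ and all its derivatives are
$\O\big(\langle y\rangle^{-2}\langle x/\langle y\rangle\rangle^{-1}\big)$
on $[0,T]\times\R^2$. This bound is square integrable, so
$u^\eps\in C^1([0,T];H^\infty)$. Taking the Fourier transform of the
equation and dividing by $\xi$, we see that $u^\eps$ solves \eqref{eq:u}.

\smallbreak\noindent\emph{The data.} At $t=0$, we have
$\psi=(4\pi\zeta)^{-1/2}e^{-x^2/(4\zeta)}$. With
$\rho=|\zeta|/\eps=\eps\langle y/\eps^2\rangle$ and $b=\beta/(4\pi\eps)$,
this yields
\[
 u^\eps(0,x,y)=-\frac2{\rho^2}g'\Big(\frac x\rho\Big),\qquad
 g(r)=\frac{be^{-r^2/2}}{1+b\int_r^\infty e^{-\omega^2/2}d\omega}.
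\]
We have $0<g\lesssim\min(\langle r\rangle,be^{-r^2/2})$ and $g'=g^2-rg$.
Splitting at $|r|=2\sqrt{\log b}$, we infer
$\|g\|_{H^1}\lesssim|\log\eps|^{5/4}$. Thus, for $-1<s\le0$,
\[
 \big\||D_x|^su^\eps(0,\cdot,y)\big\|_{L^2}
 \lesssim|\log\eps|^{5/4}\rho^{-3/2-s}.
\]
Since $p(3/2+s)>1$, integration in $y$ gives \eqref{eq:data}.

\smallbreak\noindent\emph{The limit.} Let $x=z+y^2/\ell^3$ and
$|y|\le\eps^{\gamma-1}$. Then
\[
 \RE\theta(x,\zeta)=\frac{\eps^2z}{\ell^3}+\O(\eps^{2\gamma}),\qquad
 \frac x\ell+\frac{\zeta^2}{\ell^4}=\frac z\ell+\O(\eps),
\]
with remainders independent of $z$. By \eqref{eq:A} and \eqref{eq:pert},
$\tau^\eps-\tau_\beta$ tends to zero along with two derivatives in $z$,
with the required uniformity. As $\tau_\beta\ge1$, \eqref{eq:conv}
follows.

\subsection{Proof of Proposition~\ref{prop:main}: KP-II case}

We first state the representation formula. Let $u_0\in C_0^\infty(\R^2)$
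be supported in a compact rectangle $\Omega$, whose points are denoted by
$P=(X,Y)$. On $\cH=L^2(\Omega)$, write $\langle a,b\rangle=\int_\Omega ab$
and $(a\otimes b)f=\langle b,f\rangle a$. Let $R$ be the operator on
$\cH$ given by the retarded heat kernel,
\[
 R(P,P')=\mathbf 1_{Y>Y'}\,\big(4\pi(Y-Y')\big)^{-1/2}
 e^{-(X-X')^2/(4(Y-Y'))}.
\]
It is a Hilbert-Schmidt operator. Since the heat semigroup is contractive
and the variables $Y$ are ordered, $\|(u_0R)^n\|\le C^n/n!$. Define
\begin{equation}\label{eq:TM}
 \cT=\sum_{n\ge0}(u_0R)^nu_0,\qquad
 \cM(t,x,y)=\int_x^\infty\psi^*(t,r,y)\otimes\psi(t,r,y)\,dr,
\end{equation}
where $u_0$ acts by multiplication, and the $\cH$-valued functions
$\psi,\psi^*$ are
\[
 \psi(t,x,y;P)=\cA(t,x-X,y-Y),\qquad\psi^*(t,x,y;P)=\cA(t,x-X,Y-y).
\]
The operator $\cM$ is of trace class. We refer to \cite{Simon} for the
standard properties of traces and determinants. The next statement, for
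which we recall the references \cite{QR,QRo}, is proved in
Appendix~\ref{sec:formula}.

\begin{proposition}\label{prop:formula}
Let $\lambda=1$, and let $u\in C([0,\infty);H^\infty)$ be the solution of
\eqref{eq:u} with datum $u_0\in C_0^\infty(\R^2)$. For $t>0$, the
function $\tau=\det(1+\cT\cM)$ is positive, and $u=2\d_x^2\log\tau$.
\end{proposition}

Fix $g\in C_0^\infty(-1,1)$ and $h\in C_0^\infty(0,1)$ such that
\[
 \int g=0,\quad\max g=\max|g|=1,\qquad h\ge0,\quad\int h=1.
\]
Let $f(x,y)=g(x)h(y)$, and take
\[
 u_0^\eps(x,y)=\frac\mu{\eps^2}f\Big(\frac x\eps,\frac y{\eps^2}\Big),
 \qquad\Omega=[-\eps,\eps]\times[0,\eps^2].
\]

\noindent\emph{Choice of $\mu$.} The kernel of $\cT$ is a signed measure
$\nu$ on $\Omega\times\Omega$:
\[
 \langle a,\cT b\rangle=\iint a(P)b(P')\,d\nu(P,P').
\]
Under the parabolic dilation, $u_0^\eps R$ is independent of $\eps$, and
the measure $u_0^\eps\,dP$ carries a factor $\eps$. Hence the total mass
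of $\nu$ has the form $\eps m(\mu)$, with $m$ entire and $m(0)=0$. Since
$|g|\le1$ and the heat kernel has integral one, the total variation of
$\nu$ satisfies
\begin{equation}\label{eq:TV}
 \|\nu\|\le2\eps\sum_{n\ge1}\mu^n\int_{Y_1>\dots>Y_n}\prod_{j=1}^n
 h(Y_j)\,dY_j\le2\eps e^\mu .
\end{equation}

We show that there is little cancellation in the total mass. Let $\chi$
be the bounded solution of
\[
 \d_Y\chi=\d_X^2\chi+\mu f\chi,\qquad\chi_{\mid Y=0}=1.
\]
Iterating Duhamel's formula, then integrating the equation, we get
\[
 m(\mu)=\iint\mu f\chi=\int_\R(\chi(X,1)-1)\,dX.
\]
By the Feynman-Kac formula, $\chi(X,1)=\mathbb Ee^{\mu Z_X}$, where $W$
is a standard Brownian motion and
\[
 Z_X=\int_0^1g(X+W_{2(1-Y)})h(Y)\,dY.
\]
As $\int g=0$, we have $\int\mathbb EZ_X\,dX=0$. Therefore
\[
 m(\mu)=\int_\R\mathbb E\big[e^{\mu Z_X}-1-\mu Z_X\big]dX,
\]
and the integrand is nonnegative. Let $0<a<1$, and choose an interval
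$[X_0-2d,X_0+2d]$ on which $g\ge a$. If $|X-X_0|\le d$, then $Z_X\ge a$
on the event $\sup_{[0,2]}|W|\le d$, which has positive probability. So
there is $c_a>0$ such that
\[
 m(\mu)\ge c_a(e^{a\mu}-1-a\mu),\quad\forall\mu\ge0.
\]
We may thus choose $\mu=\mu_\eps>0$ with $\eps m(\mu_\eps)=\beta$. Since
$a<1$ is arbitrary, $\mu_\eps\le(1+o(1))|\log\eps|$. In view of
\eqref{eq:TV}, for every $\gamma>0$,
\begin{equation}\label{eq:nu}
 \iint d\nu=\beta,\qquad\|\nu\|\lesssim\eps^{-\gamma/2}.
\end{equation}
Estimate \eqref{eq:data} now follows by scaling, because
$|D_x|^sg\in L^2$ for $-1\le s\le0$.

\smallbreak\noindent\emph{The limit.} Let $x=z-y^2/\ell^3$,
$|y|\le\eps^{\gamma-1}$, and $P\in\Omega$. Then
\begin{align*}
 \theta(x-X,y-Y)-\theta(x,y)&=-\frac{Yz}{\ell^3}+\O(\eps^\gamma),\\
 \frac{x-X}\ell+\frac{(y-Y)^2}{\ell^4}&=\frac z\ell+\O(\eps),
\end{align*}
with remainders independent of $z$. Consider the functions of $z$
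\[
 \phi_P=e^{-\theta(x,y)}\psi(t,x,y;P),\quad
 \phi_P^*=e^{\theta(x,y)}\psi^*(t,x,y;P),\quad
 \phi=\ell^{-1}\Ai(z/\ell).
\]
Since $\theta$ is odd in $y$, \eqref{eq:pert} shows that $\phi_P-\phi$
and $\phi_P^*-\phi$ are $\O(\eps^\gamma)$ in $H^3(z_0,\infty)$, uniformly
in $P$ and $y$.

The factors $e^{\pm\theta}$ cancel in \eqref{eq:TM}, so $\cM$ has the
kernel $\int_z^\infty\phi_P^*\phi_{P'}$. This expresses $\cM$ as a
product of two Hilbert-Schmidt operators, through $L^2(0,\infty)$. By
cyclicity of the determinant,
\[
 \tau=\det\nolimits_{L^2(0,\infty)}(1+\mathcal K),\qquad
 \mathcal K=\iint\phi_P(z+\cdot)\otimes\phi^*_{P'}(z+\cdot)\,d\nu(P,P').
\]
By \eqref{eq:nu},
\[
 \mathcal K=\beta\,\phi(z+\cdot)\otimes\phi(z+\cdot)+\O(\eps^{\gamma/2})
\]
in trace norm, along with two derivatives in $z$. The determinant
associated with the rank one term is $\tau_\beta(t,z)$. On the trace
class, the determinant and its differentials are Lipschitz on bounded
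sets. Hence $\d_z^j(\tau-\tau_\beta)=\O(\eps^{\gamma/2})$ for $j\le2$,
and Proposition~\ref{prop:formula} yields \eqref{eq:conv}.

\subsection{Remaining arguments for the proof of
Theorem~\ref{theo:plane}}

Multiplying $(s_1,s_2)$ by a number in $(0,1]$ increases the norm, so we
may assume $-1<s_1+2s_2<-1/2$ when estimating the data. Define $p$ by
$1/p=1/2-s_2$. Then $1<p\le2$, $s_1>-1$ and $3/2+s_1>1/p$. The embedding
$L^p(\R)\subset H^{s_2}(\R)$, Minkowski's inequality and \eqref{eq:data}
give
\begin{equation}\label{eq:small}
 \|u^\eps(0)\|_{H^{s_1,s_2}}
 \lesssim\big\||D_x|^{s_1}u^\eps(0)\big\|_{L^p_yL^2_x}
 \lesssim|\log\eps|^2\eps^{-1/2-s_1-2s_2}\to0.
\end{equation}
Together with \eqref{eq:conv} and the approximation property, this proves
the third point of the theorem.
\smallbreak

For the first point, we let $\beta\to\infty$. All the limits below are
uniform for $t\in[\delta,1/\delta]$. The function
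$I(r)=\int_r^\infty\Ai^2$ decreases from $+\infty$ to $0$, and
$-I'(r)/I(r)\sim2\sqrt r$ as $r\to+\infty$. Define $z_\beta(t)$ by
$\tau_\beta(t,z_\beta)=2$, and let $k_\beta=2\sqrt{z_\beta/\ell^3}$. Both
quantities tend to $+\infty$, and for bounded $r$,
\[
 \tau_\beta(t,z_\beta+r)=1+e^{-k_\beta r(1+o(1))}.
\]
Hence $k_\beta^{-1}\log\tau_\beta(t,z_\beta+r)\to\max(-r,0)$, locally
uniformly in $r$. Fix $\varphi\in C_0^\infty(\R^2)$ with $\varphi\ge0$
and $\varphi(0,0)>0$. Two integrations by parts in $x$ give
\[
 \frac1{k_\beta}\iint U_\beta\Big(t,x+\frac{\lambda y^2}{12t}\Big)
 \varphi(x-z_\beta,y)\,dx\,dy\to
 2\int\varphi\Big(-\frac{\lambda y^2}{12t},y\Big)dy.
\]
The limit is bounded below by a positive constant on $[\delta,1/\delta]$.
Since $\|\varphi\|_{H^{K,K}}$ is invariant under translations,
\eqref{eq:conv} and duality imply
\[
 \lim_{\beta\to\infty}\ \liminf_{\eps\to0}\
 \inf_{\delta\le t\le1/\delta}\|u^\eps(t)\|_{H^{-K,-K}}=\infty .
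\]
We choose $\beta$ large, then $\eps$ small. The first point follows from
\eqref{eq:small} and the approximation property.
\smallbreak

For the second point, take $w_0\in C_0^\infty$ with
$\|w_0-v_*\|_{H^{s_1,s_2}}<1/n$. Its solution $w$ is smooth on some
interval $[0,T]$, and has constant $L^2$ norm. Let $v$ be given by the
first point, with $K=n$ and $\delta<\min(T,1/n)$ so small that
$1/\delta>n+1+\|w_0\|_{L^2}$. By superposition, for $L$ large, the
solution $v_n$ with datum $w_0+v_0(\cdot-L,\cdot)$ satisfies
\[
 \|v_n(0)-v_*\|_{H^{s_1,s_2}}<2/n,\qquad\|v_n(\delta)\|_{H^{-n,-n}}>n.
\]
This completes the proof of Theorem~\ref{theo:plane}.

\section{Periodic KP-I: proof of Theorem~\ref{theo:torus}}
\label{sec:torus}

\subsection{The data}

In this section, $\T^2$ carries the normalized measure, and
$v=\sum\hat v(\xi,\eta)e^{i(\xi x+\eta y)}$. For a large integer $n$,
define $\nu>0$ by $n=\sqrt3\nu^2$, and set
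\[
 N=\lfloor\nu\rfloor,\qquad B=\log\nu,\qquad A=B\sqrt\nu,
\]
\[
 v_0=2A\cos(Nx+ny)+2A\cos\big((N+1)x+ny\big).
\]
Then $\|v_0\|_{L^2}=2A$, and
$\|v_0\|_{H^{s_1,s_2}}\lesssim\nu^{1/2+s_1+2s_2}\log\nu$. The latter tends
to zero if $s_1+2s_2<-1/2$.

By \cite{Colliander,IK}, smooth data with zero mean in $x$ generate a
unique global solution. It is continuous in time for the norm
$\|(\xi^2+\eta^2/\xi^2)\hat v\|_{\ell^2}$, which controls
$H^1\cap L^\infty$. It conserves the $L^2$ norm and the energy
\[
 \mathcal E=\sum\Big(\xi^2+\frac{\eta^2}{\xi^2}\Big)|\hat v|^2
 -\frac13\int v^3 .
\]
The transverse momentum $\mathcal P=\sum(\eta/\xi)|\hat v|^2$ is also
conserved, since its derivative is $\int v^2\d_yv=0$. By uniqueness, $v$
is $2\pi/n$-periodic in $y$.

\subsection{A priori estimate}

Write the frequencies of $v$ as $\xi=\nu r$, $\eta=mn$, with $m\in\Z$.
Since $v$ is real, it is determined by its modes with $r>0$. Split
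\[
 v=a+b+w,
\]
where $a$, $b$ and $w$ are real, and their modes with $r>0$ are those for
which $m=1$, $m=0$ and $m\notin\{0,1\}$, respectively.

\begin{lemma}\label{lem:apriori}
For $n$ large and all $t$, $\|v(t)-a(t)\|_{L^2}\lesssim B^{3/2}$.
\end{lemma}

\begin{proof}
We have $\mathcal E-\frac{4\nu}{\sqrt3}\mathcal P=Q-\frac13\int v^3$,
where
\[
 Q=\sum q|\hat v|^2,\qquad
 q=\nu^2\Big(r^2+\frac{3m^2}{r^2}-\frac{4m}r\Big).
\]
Let $r>0$. If $m=0$, then $q=\xi^2$. If $m=1$, then
\begin{equation}\label{eq:q1}
 q=\nu^2(r-1)^2\Big(1+\frac2r+\frac3{r^2}\Big)
 \ge(\xi-\nu)^2+\nu^2\Big(1-\frac1r\Big)^2 .
\end{equation}
If $m\ge2$, the arithmetic-geometric mean inequality gives
$r^2+3m^2/r^2\ge4m^{3/2}/r\ge\sqrt2\,(4m/r)$. Consequently, for all
$m\notin\{0,1\}$,
\begin{equation}\label{eq:q2}
 q\gtrsim\nu^2\Big(r^2+\frac{m^2}{r^2}\Big)
 \gtrsim\xi^2+\nu^2|m|+\nu^2\Big|1-\frac mr\Big| .
\end{equation}
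In particular $Q\ge0$. Set $Z=(A^2+Q)^{1/2}$ and
$\Delta=\|b+w\|_{L^2}\le2A$.

The quantity
\[
 \|v\|_{L^2}^2-\frac{\mathcal P}{\sqrt3\nu}
 =\sum\Big(1-\frac mr\Big)|\hat v|^2
\]
is conserved, and it is $\O(A^2/\nu)$ at $t=0$. The contribution of $b$
to this sum is $\|b\|_{L^2}^2$. That of $a$ is $\O(AZ/\nu)$, by
\eqref{eq:q1} and the Cauchy-Schwarz inequality. That of $w$ is
$\O(Z^2/\nu^2)$ by \eqref{eq:q2}, and so is $\|w\|_{L^2}^2$. Hence
$\Delta^2\lesssim AZ/\nu+Z^2/\nu^2$. Using this bound if $Z\le A\nu$, and
$\Delta\le2A$ otherwise, we get
\begin{equation}\label{eq:Delta}
 \Delta^2\lesssim AZ/\nu .
\end{equation}

We turn to the cubic term. Write $a=2\RE(\alpha(x)e^{i(Nx+ny)})$. The
functions $\alpha$ and $b$ depend only on $x$. They are $\O(A)$ in $L^2$,
and $\O(Z)$ in $H^1$. The one-dimensional Gagliardo-Nirenberg inequality
yields
\[
 \|a\|_{L^4}^2+\|b\|_{L^4}^2\lesssim A^{3/2}Z^{1/2}.
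\]
By the inequalities of Hausdorff-Young and H\"older, and \eqref{eq:q2},
\[
 \|w\|_{L^4}^2\le\|\hat w\|_{\ell^{4/3}}^2
 \lesssim Q\Big(\sum_{m\ne0}\sum_{\xi\in\Z}(\xi^2+\nu^2|m|)^{-2}\Big)^{1/2}
 \lesssim Z^2\nu^{-3/2}.
\]
The $y$-frequencies of $a$ are $\pm n$, so $\int a^3=0$. Since
$|v^3-a^3|\lesssim|b+w|(a^2+b^2+w^2)$, we infer from \eqref{eq:Delta} and
$\Delta\le2A$ that
\[
 \Big|\int v^3\Big|\lesssim\Delta A^{3/2}Z^{1/2}+\Delta Z^2\nu^{-3/2}
 \lesssim ABZ+\frac B\nu Z^2 .
\]
At $t=0$, we have $Q\lesssim A^2$ and $\int v^3=0$. The conservation of
$Q-\frac13\int v^3$ thus gives
\[
 Z^2\lesssim A^2+ABZ+\frac B\nu Z^2.
\]
For $n$ large, the last term is absorbed, and $Z\lesssim AB$. Then
\eqref{eq:Delta} gives $\Delta^2\lesssim B^3$.
\end{proof}

\subsection{Creation of the low mode}

Let $\omega(\xi,\eta)=\xi^3+\eta^2/\xi$, so that
\begin{equation}\label{eq:ode}
 \d_t\hat v=i\omega\hat v-\frac{i\xi}2\widehat{v^2}.
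\end{equation}
Let $k_1=(N,n)$, $k_2=(N+1,n)$, and $t_n=\nu^{-1}B^{-7/4}$. The
$y$-frequencies of $a^2$ are $0$ and $\pm2n$. By Lemma~\ref{lem:apriori},
\[
 |\widehat{v^2}(k_j)|\le\|v^2-a^2\|_{L^1}\lesssim AB^{3/2}.
\]
Hence \eqref{eq:ode} yields, for $0\le t\le t_n$,
\[
 \big|e^{-it\omega(k_j)}\hat v(t,k_j)-A\big|
 \lesssim\nu t_nAB^{3/2}=AB^{-1/4}.
\]
Since the $L^2$ norm is conserved, we deduce that
\[
 \|v(t)-S(t)v_0\|_{L^2}^2
 =2\|v_0\|_{L^2}^2-2\int v(t)\,S(t)v_0\lesssim A^2B^{-1/4}.
\]
Therefore, uniformly on $[0,t_n]$,
\[
 \widehat{v^2}(t,1,0)=2A^2e^{it(\omega(k_2)-\omega(k_1))}+o(A^2).
\]
For $|\xi-\nu|\le1$, we have
$\d_\xi\omega(\xi,n)=3(\xi^4-\nu^4)/\xi^2=\O(\nu)$. The above phase is
thus $\O(\nu t_n)=o(1)$. Using \eqref{eq:ode} at the frequency $(1,0)$,
we conclude that
\[
 \hat v(t_n,1,0)=-iA^2t_n(1+o(1))=-iB^{1/4}(1+o(1)).
\]
This proves Theorem~\ref{theo:torus}.

\section{Inflation in a fixed space: proof of Theorem~\ref{theo:fixed}}
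\label{sec:fixed}

Set $s=s_1+s_2$. The assumptions imply $-1\le s<0$, with $s=-1$ only if
$(s_1,s_2)=(-1,0)$. For $\lambda=-1$, this point is covered by
Theorems~\ref{theo:plane} and \ref{theo:torus}, so we exclude it. In all
the remaining cases, \eqref{eq:data} holds with $p=2$.

\subsection{Amplification of negative norms}

\begin{lemma}\label{lem:ratio}
For every $\Gamma>0$, there are a solution
$v\in C([0,1];H^\infty(\R^2))$ of \eqref{eq:kp}, with datum $v_0\in\cZ$,
and a function $\varphi\in\cZ$, such that
\[
 \big\||D_x|^{-s}\varphi\big\|_{L^2}=1,\qquad
 \int v(1)\varphi>\Gamma\big\||D_x|^sv_0\big\|_{L^2}>0.
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:main} with $\beta=1$ and $\gamma=|s|/2$. Test
\eqref{eq:conv} against a function in $C_0^\infty(\R)$ which is not
orthogonal to $U_1(1,\cdot)$. This shows that
$\|u^\eps(1,\cdot,y)\|_{H^{-1}(\R)}\gtrsim1$ for
$|y|\le\eps^{\gamma-1}$. Hence, by \eqref{eq:data},
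\[
 \frac{\|u^\eps(1)\|_{H^{-1,0}}}{\||D_x|^su^\eps(0)\|_{L^2}}
 \gtrsim\frac{\eps^{(\gamma-1)/2}}{|\log\eps|^2\eps^{-1/2-s}}
 =\frac{\eps^{-3|s|/4}}{|\log\eps|^2}\to\infty .
\]
Fix $\eps$ small, and return to \eqref{eq:kp}. Approximate the datum by
an element of $\cZ$, simultaneously in $H^3$ and for the norm
$\||D_x|^s\cdot\|_{L^2}$. By Lemma~\ref{lem:stab}, we get a solution with
$\|v(1)\|_{H^{-1,0}}>\Gamma\||D_x|^sv_0\|_{L^2}>0$. Since
$|\xi|^s\ge\langle\xi\rangle^{-1}$, duality provides $\varphi$.
\end{proof}

\subsection{Periodization}

For a rectangular torus $D$ and a Schwartz function $f$, let $\Pi f$ be
the sum of the translates of $f$ by the periods of $D$. By Poisson's
formula, $\Pi$ commutes with Fourier multipliers on $\cZ$, and $\Pi f$
has zero mean in $x$ if $f\in\cZ$.

\begin{lemma}\label{lem:period}
Let $v$ and $\varphi$ be as in Lemma~\ref{lem:ratio}. If both periods of
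$D$ are large, the solution $v^D$ on $D$ with datum $\Pi v_0$ is smooth
on $[0,1]$. As both periods tend to infinity,
$\int_Dv^D(1)\Pi\varphi\to\int_{\R^2}v(1)\varphi$.
\end{lemma}

\begin{proof}
Let $0<\kappa\le1$. Choose $F:[0,1]\to\cZ$, continuous and piecewise
affine, such that $\|F+v\d_xv\|_{L^\infty H^4}\le\kappa$. Set
\[
 \tilde v(t)=S(t)v_0+\int_0^tS(t-t')F(t')\,dt'.
\]
This function takes its values in $\cZ$, is continuous in the Schwartz
class, and satisfies $\|\tilde v-v\|_{L^\infty H^4}\le\kappa$. Hence
$\|F+\tilde v\d_x\tilde v\|_{L^\infty H^3}\le C\kappa$, where $C$ depends
only on $v$.

On $D$, the function $\Pi\tilde v$ solves \eqref{eq:kp} with source
$\Pi F+\Pi\tilde v\,\d_x\Pi\tilde v$. As the periods tend to infinity,
rapid decay implies that, uniformly in $t$, the $H^3(D)$ norm of this
source tends to $\|F+\tilde v\d_x\tilde v\|_{H^3}$, and
$\|\Pi\tilde v\|_{H^4(D)}\to\|\tilde v\|_{H^4}$. For $\kappa$ small and
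$D$ large, Lemma~\ref{lem:stab} gives the existence of $v^D$, and
$\|v^D-\Pi\tilde v\|_{L^\infty H^3}\le C'\kappa$, where $C'$ depends only
on $v$. Finally,
$\int_D\Pi\tilde v(1)\Pi\varphi\to\int\tilde v(1)\varphi$, and $\kappa$ is
arbitrarily small.
\end{proof}

\subsection{Scaling and Galilean transform}

Let $v,\varphi$ be given by Lemma~\ref{lem:ratio} with
$\Gamma=4/\delta^2$. Define $\Theta>0$ by the first of the relations
\begin{equation}\label{eq:Theta}
 \Theta\big\||D_x|^sv_0\big\|_{L^2}=\frac\delta2,\qquad
 \Theta\int v(1)\varphi>\frac2\delta;
\end{equation}
the second one follows. For integers $N\to\infty$, we choose positive
integers $J$ and $c$ such that
\begin{equation}\label{eq:param}
 J=o(N^2),\qquad N=o(c),\qquad J^{1/2}N^{1/2+s}c^{s_2}\to\Theta .
\end{equation}
If $s_2=0$, then $-1\le s<-1/2$, and we take $c=N^2$ and
$J\sim\Theta^2N^{-1-2s}$. If $s_2<0$, we take $J\sim N^{3/2}$ and
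$(c/N)^{|s_2|}\sim\Theta^{-1}N^{5/4+s_1+2s_2}$. The last quantity tends
to infinity, because $s_1+2s_2\ge-1$.

Write $f^\sharp(x,y)=N^2f(N(x+cy),N^2y)$. If $w$ solves \eqref{eq:kp},
then so does
\begin{equation}\label{eq:gal}
 \big(w(N^3t)\big)^\sharp(x+\lambda c^2t,\,y-2\lambda ct).
\end{equation}
At time $t=N^{-3}$, this is a translate of $w(1)^\sharp$. The map
$f\mapsto f^\sharp$ sends the frequency $(\xi,\eta)$ to
$(N\xi,cN\xi+N^2\eta)$. Since $N=o(c)$,
\begin{equation}\label{eq:weight}
 \langle N\xi\rangle^{s_1}\langle cN\xi+N^2\eta\rangle^{s_2}
 \sim N^sc^{s_2}|\xi|^s,
\end{equation}
uniformly on compact subsets of $\{\xi\ne0\}$.

\smallbreak\noindent\emph{The case $M=\T$.} Let $D$ have the periods
$2\pi N$ and $2\pi N^2/J$, which tend to infinity. If $f$ is defined on
$D$, then $f^\sharp$ is defined on $\T^2$, and for the Lebesgue measure,
$\|f^\sharp\|_{L^2(\T^2)}^2=NJ\|f\|_{L^2(D)}^2$. By \eqref{eq:param},
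\eqref{eq:weight} and the convergence of Riemann sums,
\[
 \|(\Pi v_0)^\sharp\|_{H^{s_1,s_2}}\to\Theta\big\||D_x|^sv_0\big\|_{L^2},
 \qquad\|(\Pi\varphi)^\sharp\|_{H^{-s_1,-s_2}}\sim\frac{NJ}\Theta .
\]
By duality and Lemma~\ref{lem:period},
\[
 \|v^D(1)^\sharp\|_{H^{s_1,s_2}}
 \ge\frac{NJ\int_Dv^D(1)\Pi\varphi}
 {\|(\Pi\varphi)^\sharp\|_{H^{-s_1,-s_2}}}\to\Theta\int v(1)\varphi .
\]
In view of \eqref{eq:Theta}, the solution \eqref{eq:gal} with $w=v^D$ has
the required properties for $N$ large.

\smallbreak\noindent\emph{The case $M=\R$.} Now
$\|f^\sharp\|_{L^2}^2=N\|f\|_{L^2}^2$. The same computation shows that
for $N$ large,
\[
 J^{1/2}\|v_0^\sharp\|_{H^{s_1,s_2}}<\delta,\qquad
 J^{1/2}\|v(1)^\sharp\|_{H^{s_1,s_2}}>\frac1\delta .
\]
Fix such an $N$, with $N^{-3}<\delta$. Superpose $J$ copies of the
solution \eqref{eq:gal} with $w=v$, translated in $x$ by multiples of
$L$. As $L\to\infty$, these copies become orthogonal in $H^{s_1,s_2}$. So
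the norms of the resulting solution at times $0$ and $N^{-3}$ converge to
the two quantities above. The approximation property allows us to take
the datum in $C_0^\infty$, and Theorem~\ref{theo:fixed} is proved.

\appendix

\section{Gram determinants}\label{sec:gram}

The following lemma is classical \cite{ZS,Nakamura,Poppe}. We verify it
in our normalization. Here $\cH$ is $\C$ or $L^2(\Omega)$, with its
bilinear pairing.

\begin{lemma}\label{lem:gram}
Let $\varsigma\in\{1,i\}$. Let $\phi,\phi^*$ be smooth $\cH$-valued
functions of $(t,x,y)$, decaying rapidly with all their derivatives as
$x\to+\infty$, locally uniformly in $(t,y)$. Assume that
\[
 \d_y\phi=\varsigma\d_x^2\phi,\quad\d_y\phi^*=-\varsigma\d_x^2\phi^*,\quad
 \d_t\phi=-4\d_x^3\phi,\quad\d_t\phi^*=-4\d_x^3\phi^*.
\]
Let $F=1+\int_x^\infty\phi^*\otimes\phi$. Where $\det F\ne0$, the
function $u=2\d_x^2\log\det F$ solves
\[
 \d_x(\d_tu+6u\d_xu+\d_x^3u)+3\varsigma^{-2}\d_y^2u=0.
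\]
\end{lemma}

\begin{proof}
Replacing $\d_y$ by $\varsigma^{-1}\d_y$, we may compute as if
$\varsigma=1$. We have
\begin{gather*}
 F_x=-\phi^*\otimes\phi,\qquad
 F_y=\phi^*_x\otimes\phi-\phi^*\otimes\phi_x,\\
 F_t=4(\phi^*_{xx}\otimes\phi-\phi^*_x\otimes\phi_x
 +\phi^*\otimes\phi_{xx}).
\end{gather*}
Hence $f_{jk}=\langle\d_x^j\phi,F^{-1}\d_x^k\phi^*\rangle$ satisfies
\begin{align*}
 \d_xf_{jk}&=f_{j+1,k}+f_{j,k+1}+f_{j0}f_{0k},\\
 \d_yf_{jk}&=f_{j+2,k}-f_{j,k+2}-f_{j1}f_{0k}+f_{j0}f_{1k},\\
 \d_tf_{jk}&=-4(f_{j+3,k}+f_{j,k+3}+f_{j2}f_{0k}-f_{j1}f_{1k}
 +f_{j0}f_{2k}).
\end{align*}
Set $f=f_{00}=-\d_x\log\det F$, $r=f_{10}-f_{01}$, and $q=f_{20}+f_{02}$.
These rules give $r_x=f_y$, and
\begin{align*}
 f_t&=-4(f_{30}+f_{03})-4fq+4f_{10}f_{01},\\
 f_{xxx}-6f_x^2&=f_{30}+f_{03}+3(f_{21}+f_{12})+4fq+6ff_{11}\\
 &\quad-4f_{10}f_{01}-3(f_{10}^2+f_{01}^2),\\
 r_y&=f_{30}+f_{03}-(f_{21}+f_{12})-2ff_{11}+f_{10}^2+f_{01}^2 .
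\end{align*}
Thus $f_t+f_{xxx}-6f_x^2+3r_y=0$. Since $u=-2f_x$, it remains to apply
$-2\d_x^2$.
\end{proof}

\section{The representation formula: KP-II case}\label{sec:formula}

We prove Proposition~\ref{prop:formula}, by comparing two power series in
the amplitude of the datum. Analytic continuation in the amplitude is
also used for KP-II in \cite{Chen}. In this appendix, $S(t)$ is the free
group of \eqref{eq:u}, with symbol $e^{it(\xi^3-3\eta^2/\xi)}$.

For $\kappa\in\R$, let $u^\kappa$ be the solution with datum
$\kappa u_0$. It is global, continuous with values in $H^\infty$, and has
constant $L^2$ norm \cite{Bourgain}. By \cite[Theorem~1.1]{Hadac}, the
flow map is analytic from any ball of $L^2$ to $C([0,T_0];L^2)$, where
$T_0>0$ depends only on the radius. By iteration,
$\kappa\mapsto u^\kappa\in C([0,T];L^2)$ is real analytic on $\R$, for
every $T$. Near $\kappa=0$, write
\[
 u^\kappa=\sum_{n\ge1}\kappa^nu_n,\qquad u_1=S(t)u_0,\qquad
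 u_n(0)=0\ \text{ for }n\ge2.
\]

On the other hand, let $\cT_\kappa=(1-\kappa u_0R)^{-1}\kappa u_0$ and
$\tau^\kappa=\det(1+\cT_\kappa\cM)$. This function is entire in $\kappa$,
smooth in $(t,x,y)$ for $t>0$, and $\tau^0=1$. On any compact subset of
$\{t>0\}$, for $\kappa$ small, we may expand
\[
 \log\tau^\kappa=\sum_{n\ge1}\kappa^nL_n,
\]
with convergence of all derivatives. Set $w_n=2\d_x^2L_n$. We will show
that $w_n=u_n$.

\subsection{The coefficients}

Let $G=R-\cM$, $B_0=u_0R$ and $B=u_0G$. These operators are
Hilbert-Schmidt, and $B_0-B=u_0\cM$ is of trace class. From
$1+\cT_\kappa\cM=(1-\kappa B_0)^{-1}(1-\kappa B)$, we obtain
\[
 \d_\kappa\log\tau^\kappa
 =\tr\big[(1-\kappa B_0)^{-1}(B_0-B)(1-\kappa B)^{-1}\big]
 =\sum_{n\ge1}\kappa^{n-1}\tr(B_0^n-B^n).
\]
For $n\ge2$, the operator $B_0^n$ is of trace class and quasinilpotent,
so its trace vanishes. Hence
\begin{equation}\label{eq:Ln}
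 L_1=\tr(u_0\cM),\qquad L_n=-\frac1n\tr\big((u_0G)^n\big)\quad(n\ge2).
\end{equation}

By \eqref{eq:A}, $w_1=E_t*u_0$, where
\[
 E_t(x,y)=-\frac2{\ell^2}\,\d_x
 \Big[\Ai\Big(\frac x\ell+\frac{y^2}{\ell^4}\Big)^2\Big].
\]
With the convention $\hat f(\xi)=\int e^{-ix\xi}f(x)dx$, the Fourier
transform of $\Ai^2$ is
$(4\pi|\xi|)^{-1/2}e^{i\xi^3/12+i\frac\pi4\sgn\xi}$ (see \cite{VS}). The
Fourier transform of $E_t$ in $x$ is therefore
\[
 \Big(\frac{|\xi|}{12\pi t}\Big)^{1/2}e^{-i\frac\pi4\sgn\xi}\,
 e^{it\xi^3+i\xi y^2/(12t)} .
\]
By Fresnel's formula, the transform of this function in $y$ is
$e^{it(\xi^3-3\eta^2/\xi)}$. Thus $w_1=u_1$.

\subsection{A uniform bound}

We claim that for some $C$ depending only on $u_0$ and $\Omega$,
\begin{equation}\label{eq:bound}
 \|L_n(t)\|_{L^\infty(\R^2)}\le(Ct^{1/12})^n,\qquad n\ge2,\ t>0.
\end{equation}
First, for $Y>Y'$, we have
\begin{equation}\label{eq:heat}
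 \int_\R\psi^*(t,r,y;P)\,\psi(t,r,y;P')\,dr=R(P,P').
\end{equation}
Indeed, the exponential factors in \eqref{eq:A} combine into a multiple
of $e^{r(Y-Y')/\ell^3}$. So the integrand and its derivatives decay
exponentially at both ends. The $y$-derivative of the integrand is
$\d_r(\psi^*\d_r\psi-\psi\d_r\psi^*)$, hence the integral does not depend
on $y$. For $Y'<y<Y$, it is computed by \eqref{eq:AFourier} and
Plancherel's formula, and this gives \eqref{eq:heat}.

Consequently, the kernel of $G$ is $\int_{-\infty}^x\psi^*\psi\,dr$ for
$Y>Y'$, and $-\int_x^\infty\psi^*\psi\,dr$ for $Y<Y'$. Set
\[
 \theta_P=\theta(x-X,y-Y),\qquad
 a_P=\frac{x-X}\ell+\frac{(y-Y)^2}{\ell^4}.
\]
The change of variable $r=x\mp\ell\omega$ gives
$G(P,P')=e^{-\theta_P}\tilde G(P,P')e^{\theta_{P'}}$, where, for
$\pm(Y-Y')>0$,
\[
 \tilde G(P,P')=\pm\frac1\ell\int_0^\infty e^{-\omega|Y-Y'|/\ell^2}
 \Ai(a_P\mp\omega)\Ai(a_{P'}\mp\omega)\,d\omega .
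\]
Up to sign and scaling, this is the extended Airy kernel \cite{PS}.
Convolution with $\Ai$ is unitary on $L^2(\R)$, and
$\Ai(r)^2\lesssim|r|^{-1/4}$. Therefore
\begin{align*}
 \int_\R|\tilde G(P,P')|^2dX'
 &=\frac1\ell\int_0^\infty e^{-2\omega|Y-Y'|/\ell^2}
 \Ai(a_P\mp\omega)^2d\omega\\
 &\lesssim\ell^{1/2}|Y-Y'|^{-3/4},
\end{align*}
uniformly in $a_P$. Integrating in the other three variables, we see that
the Hilbert-Schmidt norm of $\tilde G$ on $\cH$ is $\O(\ell^{1/4})$,
uniformly in $(x,y)$. Multiplication by $e^{\theta_P}$ is bounded and
invertible on $\cH$, and commutes with $u_0$. So $G$ may be replaced by
$\tilde G$ in \eqref{eq:Ln}, and \eqref{eq:bound} follows.

\subsection{Identification}

Apply Lemma~\ref{lem:gram} with $\varsigma=1$, $\phi=\psi$ and
$\phi^*=\cT_\kappa\psi^*$, and expand in $\kappa$. For $t>0$, we get
\[
 \d_x(\d_t+\d_x^3)w_n+3\d_y^2w_n=-3\d_x^2\sum_{j=1}^{n-1}w_jw_{n-j}.
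\]
The functions $u_n$ satisfy the same equations, in the sense of
distributions.

Let $n\ge2$, and assume that $u_j=w_j$ for $j<n$. Then $d=u_n-w_n$ solves
the homogeneous equation. By \eqref{eq:bound}, $d$ is continuous with
values in $\mathcal S'(\R^2)$, and $d(t)\to0$ as $t\to0$. Let
$\varphi\in\cZ$. Test the equation against $\d_x^{-1}S(t)\varphi$,
multiplied by a cutoff in time. This shows that
$\langle d(t),S(t)\varphi\rangle$ is constant, hence zero. So the Fourier
transform of $d(t)$ is supported in $\{\xi=0\}$. For
$\chi\in C_0^\infty(\R)$, the function
\[
 x\mapsto\int d(t,x,y)\chi(y)\,dy
\]
is then a polynomial. The contribution of $u_n$ belongs to $L^2(\R)$.
That of $w_n$ tends to zero as $x\to+\infty$, because $\cM$ and its
derivatives tend to zero in trace norm, locally uniformly in $y$. The
polynomial therefore vanishes, and $u_n=w_n$.

Fix $t>0$ and a compact subset of $\R^2$. We have proved that on this
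set, for $\kappa$ small,
\[
 (\tau^\kappa)^2u^\kappa
 =2\big(\tau^\kappa\d_x^2\tau^\kappa-(\d_x\tau^\kappa)^2\big).
\]
Both sides are real analytic in $\kappa\in\R$, with values in $L^2$ of
the compact set. The identity thus holds for $\kappa=1$, on all of
$\R^2$.

Finally, fix $(t,y)$. Since $\tau\to1$ as $x\to+\infty$, there is a
maximal interval $(x_0,\infty)$ on which $\tau>0$. On this interval,
$\d_x^2\log\tau=u/2$ is bounded. So $\log\tau$ cannot tend to $-\infty$
at a finite point, and $x_0=-\infty$. This completes the proof of
Proposition~\ref{prop:formula}.

\end{document}
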